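\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Nested-Puncture Renormalization Group:\\
Quantum Mechanical Problems in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a single-block renormalization group in which the punctures are
selected by the Hamiltonian and nested over all length scales. For a particle
on $N$ lattice sites in $d\geq 3$ dimensions, with an arbitrary potential, we
prove that it finds the $k$ lowest energies with error $\epsilon$ in
$k^2N[1+(k/N)^{1/d}\epsilon^{-1/2}]$ operations, up to logarithms. The
bandwidth that governs the cost of Lanczos methods is thus replaced by the
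Fermi energy of $k$ free particles. On a cube of side $L$, at the finite-size
resolution $\epsilon\sim L^{-2}$, the time grows as $L^\theta$ with the optimal
exponent $\theta=d$. This exponent also holds in 2D. In 3D it improves on the
values $5.6$--$6.6$ measured for the puncture renormalization group and on the
best earlier guarantee for general potentials, $\theta=4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Many questions in condensed matter physics come down to finding a few
low-lying states of a large lattice Hamiltonian. The one-particle version of
this task has been a testing ground for real space renormalization ever since
the work that produced the density matrix renormalization group (DMRG)
\cite{white}.

Mart\'{\i}n-Delgado, Rodr\'{\i}guez-Laguna and Sierra \cite{prg} used it to
test a scheme that takes the same form in every dimension. Their puncture
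renormalization group (PRG) has one block, with a small hole that travels
across the lattice. On lattices of side $L$ they measured running times
$t\propto L^\theta$, with $\theta\simeq3.9$ in 2D and $\theta$ between $5.6$
and $6.6$ in 3D. These values are fits for particular potentials. Since there
are $N=L^d$ sites, the best conceivable exponent is $\theta=d$.

Other methods now come with proved bounds. Suppose that we want the energies
$E_1\leq\dots\leq E_k$ with error $\epsilon$. Let $W$ be the bandwidth, and let
$\tO$ hide logarithms. The main approaches are the following:
i) Krylov methods cost $\tO(k^2N\sqrt{W/\epsilon})$, with no assumption on the
gaps \cite{musco,lazy};
ii) fast solvers for diagonally dominant matrices \cite{st} extend to positive
definite Schr\"odinger matrices, and give the ground state energy in nearly
linear time \cite{ds,ajss}. Combined with shift-and-invert iteration
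\cite{garber}, they replace $W$ in i) by $E_k-E_1+\epsilon$;
iii) multigrid and multiscale eigensolvers \cite{mg,xzo,ap} can be nearly
linear, but their guarantees require either a coarse space that already
resolves the low-lying states or a special structure of the potential;
iv) nested dissection \cite{nd} depends only logarithmically on $\epsilon$, but
costs $L^{\omega(d-1)}$, where $\omega\geq2$ is the exponent of matrix
multiplication.

The resolution of interest is $\epsilon\sim L^{-2}$, the spacing of extended
states. A single well with a bound state makes $E_2-E_1$ of order one, while
the excited levels may remain $L^{-2}$ apart. The bounds in i) and ii) are then
both $L^{d+1}$. To our knowledge, $\theta=4$ has remained the best guarantee in
3D for an arbitrary potential, even for the first excited state.

In this work we reach $\theta=d$. More precisely, we prove the bound
\begin{equation}
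\tO\left(k^2N\left(1+\sqrt{\kappa/\epsilon}\right)\right),
\qquad \kappa=(k/N)^{2/d},
\label{main}
\end{equation}
for every potential in $d\geq3$, and the same bound up to a factor $N^{o(1)}$
in $d=2$. Up to a constant, $\kappa$ is the Fermi energy of $k$ {\em free}
fermions on a cube of $N$ sites. The potential enters only through $\ln W$.

The reason is as follows. If at most $k$ levels lie below $E$, then at each
scale $r$ the operator $H-E$ can fail to be positive on only $O(k)$ cubes of
side $r$. We take these cubes as the punctures. The remaining block is
positive up to $O(r^{-2})$, so it is no harder than a ground state problem. The
punctures are treated in the same way at a smaller scale. The number of visits
to scale $r$ grows as $r^{-2}$ when $r$ decreases, but the volume visited
shrinks as $kr^d$.

The block-puncture decomposition is due to Ref.~\cite{prg}, and we borrow
several other ideas. Localization by a partition of unity \cite{cfks} and the
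counting of bound states by cubes \cite{fef} are classical. Our decay estimate
is of Combes--Thomas type \cite{ct}. Imaginary shifts, alone or with domain
decomposition, are used for the Helmholtz equation \cite{evo,gsv}, and dyadic
families of them appear in Ref.~\cite{llce}. Filtering a random block of
vectors is standard \cite{feast,hmt}. What is new is the nested recursion, and
the resulting bounds in terms of the number of levels alone.

In Sect.~\ref{sec2} we build the method and control its errors.
Section~\ref{sec3} contains the proof of (\ref{main}) and its consequences in
each dimension. We close in Sect.~\ref{sec4} with the limitations and some open
problems.

\section{Moving vs. Nested Punctures in Quantum Mechanics}
\label{sec2}

Let $\Lambda\subset{\mathbb Z}^d$ be any set of $N\geq2$ sites. We consider
\begin{equation}
H_{xy}=\begin{cases}
V_x & x=y,\\
-t_{xy} & x,y \text{ nearest neighbours},\\
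0 & \text{otherwise},
\end{cases}
\label{H}
\end{equation}
with arbitrary real $V_x$ and $t_{xy}=t_{yx}\in[0,1]$. The real space models of
Ref.~\cite{prg} have $t_{xy}=1$. The hopping matrix $K=(t_{xy})$ has norm at
most $2d$, and $W=2d+\max|V_x|$ bounds $\|H\|$. We write $n(E)$ for the number
of eigenvalues smaller than $E$. For $\Omega\subset\Lambda$, $A_\Omega$ is the
principal submatrix of $A$ and $1_\Omega$ is the projector onto $\Omega$.
Vectors on $\Omega$ are extended by zero. Distances between sites are taken in
the maximum norm, and constants depend only on $d$.

We count operations in exact arithmetic, with access to random numbers. Let
$\lambda\geq3$ bound the absolute values of the logarithms of $N$, of $W$, and
of the shifts and tolerances in the statement at hand. Then $\tO$ hides a fixed
power of $\lambda$. An operator $T$ {\em has cost} $c$ if, for every $b$ and
$0<\tau<1/2$, we can compute $y$ with $\|y-Tb\|\leq\tau\|b\|$ in an expected
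number $\tO(c)$ of operations. The map $b\mapsto y$ need not be linear. Costs
are always taken to be at least the dimension.

All our operators have norm at most $e^{O(\lambda)}$. Hence a cost bound is
preserved by sums of $O(\lambda)$ terms and by products of a bounded number of
factors. These rules, and the following ones, will be nested only a bounded
number of times. The one deep recursion is analysed separately in
Sect.~\ref{sweep}.

\begin{lemma}
\label{calc}
(a) If $T$ has cost $c$ and $\|T\|\leq1-1/q$, then $(1-T)^{-1}$ has cost $qc$.

(b) Let $T$ be Hermitian, of cost $c$. If $\|T\|\leq1$ and $p$ is a given
Chebyshev sum of degree $m$ with $|p|\leq1$ on $[-1,1]$, then $p(T)$ has cost
$mc$. If instead $0<s\leq T\leq qs$, then $T^{-1}$ has cost $\sqrt q\,c$.

(c) If $A\geq-\delta/4$ is Hermitian and $(A+\delta)^{-1}$ has cost $c$, then
so does $(A-i\delta)^{-1}$.
\end{lemma}

\begin{pf}
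(a) Iterate $u\leftarrow b+Tu$ for $O(q\ln(q/\tau))$ steps. A relative error
$\tau'\leq1/2q$ in each product contributes $O(q^2\tau')\|b\|$ in total.

(b) In the three-term recurrence, errors are propagated by Chebyshev
polynomials of the second kind in $T$, of norm at most $m+1$. The coefficients
of $p$ are at most 2 in modulus, so the total error is $O(m^3\tau')\|b\|$ for
$\tau'\ll m^{-3}$. For the inverse, truncate the Chebyshev series of $1/x$ on
$[s,qs]$. Its coefficients decrease geometrically with ratio
$(\sqrt q-1)/(\sqrt q+1)$.

(c) Put $Y=\delta(A+\delta)^{-1}$, so that $0<Y\leq4/3$, and let
$T=\frac34+i(\frac Y2-\frac14)$. Then
\[
(A-i\delta)^{-1}=\tfrac{1+i}{4}\,(1-T)^{-1}(A+\delta)^{-1},
\qquad \|T\|^2\leq\tfrac9{16}+\tfrac{25}{144}<\tfrac34 ,
\]
and (a) applies.
\end{pf}

The only algorithm that we quote is that of Spielman and Teng \cite{st}. Let
$A$ be positive definite and diagonally dominant, with $m$ nonzero entries.
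Their solver finds $A^{-1}b$ with relative error $\tau$, in the norm defined by
$A$, in expected time $m(\ln m)^{O(1)}\ln(1/\tau)$. We check its residual and
repeat when necessary, so the error bound always holds. The next lemma is
essentially in Ref.~\cite{ajss}. We prove the form that we need.

\begin{lemma}
\label{pos}
Let $A=(H-E)_\Omega$ with $|E|=O(W)$, and let $s>0$. In $\tO(|\Omega|)$
expected operations one can certify one of two statements: ``$A+s>0$'', or
``$A$ has a negative eigenvalue''. If $A\geq0$, then $(A+s)^{-1}$ has cost
$|\Omega|$.
\end{lemma}

\begin{pf}
Call $v$ a certificate for $s$ if its entries are positive,
$\|v\|\leq2\sqrt{|\Omega|}/s$, and all entries of $(A+s)v$ are at least $1/2$.
Then $v_x\geq1/(2\|A\|+2s)$. With $D_v={\rm diag}(v)$, the matrix $D_v(A+s)D_v$
has nonpositive off-diagonal entries and row sums at least $v_x/2$. It is
therefore diagonally dominant and $\geq D_v/2$. Thus $A+s>0$, all the condition
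numbers involved are $e^{O(\lambda)}$, and $(A+s)^{-1}$ has cost $|\Omega|$.

Take $s_0=2^js$ to be at least twice the largest absolute row sum of $A$, with
$j\geq0$ minimal. The constant vector ${\bf 1}/s_0$ is a certificate for $s_0$.
Suppose that $A\geq0$ and that we have a certificate for $2s'$. Since
\[
(A+s')^{-1}=\left[1-s'(A+2s')^{-1}\right]^{-1}(A+2s')^{-1},
\]
Lemma~\ref{calc}(a) with $q=2$ lets us approximate $v=(A+s')^{-1}{\bf 1}$. The
inverse of a positive definite matrix with nonpositive off-diagonal entries is
entrywise nonnegative. Hence $v_x\geq1/(\|A\|+s')$, and also
$\|v\|\leq\sqrt{|\Omega|}/s'$. An approximation with sufficiently small error
$e^{-O(\lambda)}$ is thus a certificate for $s'$.

For general $A$, run these $j=O(\lambda)$ halvings and check each proposed
certificate. If a check fails, $A\geq0$ is false. Otherwise we end with a
certificate for $s$.
\end{pf}

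\subsection{Block Decomposition of the Lattice}

Fix $k\geq1$ and an energy $E$ with $|E|\leq W$ and $n(E)\leq k\leq N$. Put
\[
Z=H-E,\qquad G_\Omega(\delta)=(Z_\Omega-i\delta)^{-1},
\]
so that $\|G_\Omega(\delta)\|\leq1/\delta$. In the PRG the puncture visits
every site. Here we place it where $Z$ fails to be positive.

\begin{lemma}
\label{punct}
For every integer $r\geq1$ one can find, in $\tO(N)$ expected operations, a set
$X_r\subset\Lambda$ that is covered by at most $2^dk$ cubes of side $2r$ and
satisfies $Z_{\Lambda\setminus X_r}\geq-4d/r^2$.
\end{lemma}

\begin{pf}
Let $\varphi(t)=\cos(\pi t/2)$ for $|t|<1$, and $\varphi(t)=0$ otherwise. For
$a\in{\mathbb Z}^d$ put $\chi_a(x)=\prod_{j=1}^d\varphi(x_j/r-a_j)$, and let
$Q_a$ be the set of sites of $\Lambda$ where $\chi_a\neq0$. We have
$\sum_a\chi_a(x)^2=1$, and $\sum_a\chi_a(x)\chi_a(y)=\cos(\pi/2r)$ for nearest
neighbours. Therefore
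\begin{equation}
Z=\sum_a\chi_aZ\chi_a-\left(1-\cos\frac{\pi}{2r}\right)K
\geq\sum_a\chi_aZ\chi_a-\frac{d\pi^2}{4r^2}.
\label{ims}
\end{equation}
Apply Lemma~\ref{pos} with $s=r^{-2}$ to each nonempty $Q_a$. Every site lies
in at most $2^d$ of them, so the work is $\tO(N)$. Let $X_r$ be the union of
those $Q_a$ for which a negative eigenvalue is reported. If $u$ vanishes on
$X_r$, then $\langle\chi_au,Z\chi_au\rangle\geq-r^{-2}\|\chi_au\|^2$ for all
$a$. The lower bound follows from (\ref{ims}) and $1+d\pi^2/4\leq4d$.

Two distinct cubes whose labels agree modulo 2 share no site, and no bond joins
them. Choose a vector of negative energy in each reported cube of one such
class. These vectors are independent, and $Z$ is negative definite on their
span. Each of the $2^d$ classes thus contains at most $n(E)$ reported cubes.
\end{pf}

\subsection{Decoupling of Block and Punctures}

For a general lattice Hamiltonian, a shift $i\delta$ only makes the Green
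function decay over a length $1/\delta$. On the block this length is
$1/\sqrt\delta$, however rough the potential may be.

\begin{lemma}
\label{decay}
Let $r\geq1$ and $\delta=16d/r^2$. If $Z_\Omega\geq-\delta/4$, then
$|G_\Omega(\delta)_{xy}|\leq(3/\delta)\,e^{-|x-y|/r}$.
\end{lemma}

\begin{pf}
Fix $y$, let $D$ be multiplication by $|x-y|$, and put $\alpha=1/r$. Across a
bond, $D$ changes by $0$ or $\pm1$. Let $K_\pm$ be the parts of $K_\Omega$ that
change it by $\pm1$, and set $K_1=K_++K_-$ and $I=K_+-K_-$. Both have norm at
most $2d$, $K_1$ is symmetric and $I$ is antisymmetric. For complex $z$,
\[
e^{zD}Z_\Omega e^{-zD}=Z_\Omega-(\cosh z-1)K_1-(\sinh z)\,I .
\]
Write $\langle\cdot\rangle$ for the expectation in an arbitrary complex unit
vector, so that $\langle I\rangle$ is imaginary. For $z=\pm i\alpha$ the
conjugation is unitary and preserves the bound $-\delta/4$. Hence
\[
\sin\alpha\,|\langle I\rangle|\leq\langle Z_\Omega\rangle+\delta/4
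+2d(1-\cos\alpha).
\]
Now let $\zeta=\langle e^{\alpha D}Z_\Omega e^{-\alpha D}-i\delta\rangle$. Then
\begin{align*}
{\rm Re}\,\zeta-{\rm Im}\,\zeta
&\geq\langle Z_\Omega\rangle-2d(\cosh\alpha-1)+\delta
-\sinh\alpha\,|\langle I\rangle|\\
&\geq\tfrac34\delta-2d\,(e^\alpha-\cos\alpha-\sin\alpha)\geq\tfrac12\delta,
\end{align*}
because $e^\alpha-\cos\alpha-\sin\alpha\leq2\alpha^2$ for $0\leq\alpha\leq1$.
Thus $|\zeta|\geq\delta/3$ for all unit vectors, and so
$\|e^{\alpha D}G_\Omega(\delta)e^{-\alpha D}\|\leq3/\delta$. The $(x,y)$ entry
gives the claim.
\end{pf}

We can now cut any $\Omega\subset\Lambda$ into two overlapping pieces. Given
integers $r\geq1$ and $w\geq2$, define the puncture region and the block by
\begin{equation}
P=\{x\in\Omega:{\rm dist}(x,X_r)\leq3w\},\qquad
B=\{x\in\Omega:{\rm dist}(x,X_r)>w\}.
\label{PB}
\end{equation}
The distance to an empty set is infinite. Split a source on $\Omega$ as
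$b=b_P+b_B$, where $b_P$ is its part within distance $2w$ of $X_r$.

\begin{lemma}
\label{split}
For $\delta=16d/r^2$,
\[
\|G_\Omega(\delta)b-G_P(\delta)b_P-G_B(\delta)b_B\|
\leq Nr^4e^{-w/r}\,\|b\|/\delta .
\]
\end{lemma}

\begin{pf}
Let $Y$ be $P$ or $B$, and put $u=G_\Omega b_Y$, so that
$\|u\|\leq\|b\|/\delta$. Let $X'=X_r\cup{\rm supp}\,b_Y$ and
$\Omega'=\Omega\setminus X'$. Restricting the equation for $u$ to $\Omega'$
gives
\[
1_{\Omega'}u=G_{\Omega'}g,\qquad g=1_{\Omega'}K1_{\Omega\cap X'}u .
\]
The vector $g$ has norm at most $2d\|u\|$ and is supported within distance 1
of $X'$.

Let $\partial Y$ be the set of endpoints of the bonds between $Y$ and
$\Omega\setminus Y$. Their distance from $X_r$ is $3w$ or $3w+1$ if $Y=P$, and
$w$ or $w+1$ if $Y=B$. In both cases ${\rm dist}(\partial Y,X')\geq w$. By
Lemma~\ref{punct} we may apply Lemma~\ref{decay} on $\Omega'$, and we obtain
\[
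\|1_{\partial Y}u\|\leq N\,(6d/\delta)\,e^{-(w-1)/r}\|u\| .
\]
The vector $h=[Z_\Omega,1_Y]u$ has norm at most $2d\|1_{\partial Y}u\|$, and
$(Z_\Omega-i\delta)1_Yu=b_Y+h$. Solving this equation on $\Omega$, and then its
restriction on $Y$, yields
\[
1_Yu=u+G_\Omega h=G_Yb_Y+G_Y1_Yh .
\]
Hence
\[
\|u-G_Yb_Y\|\leq2\|h\|/\delta
\leq\tfrac3{32}Nr^4e^{-(w-1)/r}\|b\|/\delta .
\]
Add the two cases and use $3e/16<1$.
\end{pf}

\subsection{The Sweeping Process Across Scales}
\label{sweep}

A routine for $G_\Omega(\delta)$ is called $\tau$-accurate if its error is at
most $\tau\|b\|/\delta$ for every $b$. We pass between scales by changing the
imaginary shift.

\begin{lemma}
\label{shift}
Let $q\geq1$ and $\tau\leq1/2q$. With $\lceil2q\ln(1/\tau)\rceil$ calls to a
$\tau$-accurate routine for $G_\Omega(q\delta)$, one obtains a
$3q\tau$-accurate routine for $G_\Omega(\delta)$.
\end{lemma}

\begin{pf}
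Start from $u=0$ and iterate
$u\leftarrow G_\Omega(q\delta)[b-i(q-1)\delta u]$. The exact map contracts by
$1-1/q$, and its fixed point is $G_\Omega(\delta)b$. Let $e_m\|b\|/\delta$ be
the error after $m$ steps, so that $e_0\leq1$. The next input has norm at most
$q(1+e_m)\|b\|$. Therefore
\[
e_{m+1}\leq(1-1/q)e_m+\tau(1+e_m)\leq(1-1/2q)e_m+\tau,
\]
and $e_m\leq\exp(-m/2q)+2q\tau$.
\end{pf}

\begin{theorem}
\label{res}
Let $d\geq3$, $|E|\leq W$, $n(E)\leq k$ and $\kappa=(k/N)^{2/d}$. For every
$\delta>0$, the resolvent $(H-E-i\delta)^{-1}$ has cost $N(1+\kappa/\delta)$.
\end{theorem}

\begin{pf}
If $\delta\geq16d$, the diagonal entries of $Z_\Omega-i\delta$ have modulus at
least $16d$, while $\|K_\Omega\|\leq2d$. By Lemma~\ref{calc}(a),
$G_\Omega(\delta)$ then has cost $|\Omega|$ for every $\Omega$. Assume from now
on that $\delta<16d$.

{\em Scales.} Let $\rho\geq2$ be an integer, to be chosen below, and put
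$r_j=\rho^j$ and $\delta_j=16d/r_j^2$. Let $J\geq0$ be the largest integer with
$kr_J^d\leq N$ and $\delta_J\geq\delta$. By maximality,
\begin{equation}
\delta_J/\delta\leq\rho^2(1+16d\kappa/\delta).
\label{top}
\end{equation}
Given $\tau<1/2$, set
\[
\tau_j=\tau\rho^{-4(J-j)},\qquad w_j=\lceil r_j\ln(N^9/\tau)\rceil .
\]
Since $r_J\leq N$, we have $\tau_0\geq\tau/N^4$ and
$Nr_j^4e^{-w_j/r_j}\leq\tau_0$.

{\em Nested punctures.} Start with $\Omega_J=\Lambda$. For $j=J,\dots,1$, cut
$\Omega_j$ into $P_j$ and $B_j$ by (\ref{PB}), with $r=r_j$ and $w=w_j$, and
put $\Omega_{j-1}=P_j$. Finding these sets takes $\tO(N)$ operations. For
$j<J$, Lemma~\ref{punct} gives
\begin{equation}
|\Omega_j|\leq2^dk\,(2r_{j+1}+6w_{j+1})^d
=O\left((\lambda\rho)^dN\rho^{-d(J-j)}\right).
\label{vol}
\end{equation}
The last expression also bounds $|\Omega_J|$.

{\em Recursion.} We define $\tau_j$-accurate routines ${\cal R}_j$ for
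$G_{\Omega_j}(\delta_j)$. The first paragraph supplies ${\cal R}_0$. For
$j\geq1$, the routine ${\cal R}_j$ splits $b=b_P+b_B$ and adds two
contributions.

\noindent a) The block. We have $Z_{B_j}\geq-\delta_j/4$. Use Lemma~\ref{pos}
with $A=Z_{B_j}+\delta_j/4$ and $s=3\delta_j/4$, followed by
Lemma~\ref{calc}(c). This gives $G_{B_j}(\delta_j)b_B$ with accuracy $\tau_0$
in $\tO(|\Omega_j|)$ operations.

\noindent b) The punctures. Use Lemma~\ref{shift} with $q=\rho^2$ and the
routine ${\cal R}_{j-1}$. This is allowed, since
$\tau_{j-1}\leq\tau\rho^{-4}$. It gives $G_{P_j}(\delta_j)b_P$ with accuracy
$3\rho^2\tau_{j-1}$, after at most $C\rho^2\lambda$ calls for a constant $C$.

By Lemma~\ref{split}, the sum has accuracy
$2\tau_0+3\rho^2\tau_{j-1}\leq\rho^4\tau_{j-1}=\tau_j$, as required.

{\em Work.} One call to ${\cal R}_J$ produces at most $(C\rho^2\lambda)^{J-j}$
calls to ${\cal R}_j$. Apart from its own subcalls, each takes
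$\tO(|\Omega_j|)$ operations, including the preparation of its input. Finally,
we pass from $\delta_J$ to $\delta$ by Lemma~\ref{shift}, with $\tau$ equal to
the desired accuracy times $\delta/3\delta_J$. By (\ref{top}) and (\ref{vol}),
the total work is
\begin{equation}
\tO\left(N\left(1+\frac\kappa\delta\right)\rho^{d+2}
\sum_{m=0}^J\left(C\lambda\rho^{2-d}\right)^m\right).
\label{work}
\end{equation}
So far the dimension has been arbitrary. For $d\geq3$ take
$\rho=\lceil2C\lambda\rceil$. The sum is then at most 2, and $\rho^{d+2}$ is
absorbed in $\tO$.
\end{pf}

\subsection{Renormalized Hamiltonian and Truncation of the Hilbert Space}

Resolvents allow us to magnify an energy window of width $\delta$ while keeping
the whole spectrum bounded. Let $M$ be real symmetric, with
$\|M-a\|\leq\Delta$. Put $s_j=2^j\delta$, and let $m\geq0$ be minimal with
$s_m\geq\Delta$. Define
\begin{equation}
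f_\delta(x)=\frac14\sum_{j=0}^m\frac{s_jx}{x^2+s_j^2},\qquad
f_\delta(M-a)=\frac14\sum_{j=0}^ms_j\,{\rm Re}\,(M-a-is_j)^{-1}.
\label{f}
\end{equation}
The function $f_\delta$ is odd. Bounding each summand by
$\min(s_j/|x|,|x|/s_j)$ shows that $|f_\delta|\leq1$ and
$|f_\delta(x)|\leq|x|/2\delta$. On $|x|\leq\delta/2$ all the summands increase,
and the first alone gives $f_\delta'\geq1/10\delta$. For
$\delta/2\leq x\leq\Delta$ some ratio $s_j/x$ lies in $[1,2]$, and so
$f_\delta(x)\geq1/10$. It follows that, for $|y|\leq\delta/10$ and
$|x|\leq\Delta$,
\begin{equation}
{\rm sign}\,[f_\delta(x)-f_\delta(y)]={\rm sign}\,(x-y),\qquad
|f_\delta(x)-f_\delta(y)|\geq\frac{\min(|x-y|,\delta/2)}{10\delta}.
\label{order}
\end{equation}

The truncation step below narrows an interval containing the $k$-th eigenvalue,
and also produces the states that we keep.

\begin{lemma}
\label{step}
Let $M$ be a real symmetric $N\times N$ matrix with $\|M\|\leq W$, whose $k$-th
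lowest eigenvalue $\mu_k$ lies in $[a,a+3\sigma]$. Suppose that the resolvents
in (\ref{f}), for $\delta=30\sigma$ and $\Delta=2W+3\sigma$, have cost $c$. Let
$0<\eta<1/2$. In $\tO(kc+k^2N)$ expected operations one finds, with probability
at least $1-\eta$:

(i) a number $a'\in\{a,a+\sigma\}$ with $\mu_k\in[a',a'+2\sigma]$;

(ii) a subspace $S_-$ of dimension at most $k$, such that every unit vector in
the spectral subspace $M\leq a-\sigma$ lies within $\eta$ of $S_-$;

(iii) a subspace $S_+$ of dimension $k$, whose unit vectors have a component of
norm at most $\eta$ in the spectral subspace $M\geq a+4\sigma$.
\end{lemma}

\begin{pf}
Put $\beta=(2N/\eta)^2$ and $\xi=\eta/16\beta^2$. For $|\nu-a|\leq3\sigma$ let
$t_0=f_\delta(\nu-a)$. By (\ref{order}), the map $x\mapsto f_\delta(x-a)$ sends
eigenvalues $x\leq\nu$ into $[-1,t_0]$, and eigenvalues $x\geq\nu+\sigma$ into
$[t_0+1/300,1]$.

Let $p(t)$ be the probability that the average of $l$ independent signs of mean
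$t$ is at most $t_0+1/600$. This is a polynomial of degree at most $l$, with
values in $[0,1]$ on $[-1,1]$. By Hoeffding's inequality, for some
$l=O(\ln(1/\xi))$ it is at least $1-\xi$ on the first interval and at most
$\xi$ on the second. By Lemma~\ref{calc}(b), the filter
\begin{equation}
\Pi_\nu=p\left(f_\delta(M-a)\right)
\label{filter}
\end{equation}
has cost $c$. It is at least $1-\xi$ on the spectral subspace $M\leq\nu$, and
at most $\xi$ on $M\geq\nu+\sigma$.

Draw an $N\times k$ standard Gaussian matrix $\Gamma$. Let the columns of
$\Psi$ be the $k$ lowest orthonormal eigenvectors of $M$. Then $\Psi^T\Gamma$
is a square Gaussian matrix, and the norm of each row of its inverse is
distributed as $1/|g|$, with $g$ a standard normal variable. A union bound, and
Markov's inequality for ${\rm Tr}\,\Gamma^T\Gamma$, show that
\[
\|(\Psi^T\Gamma)^{-1}\|\leq\beta,\qquad\|\Gamma\|\leq\beta,
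\]
except with probability $k^{3/2}/\beta+Nk/\beta^2\leq\eta$. Assume these
bounds. For $\nu=a-\sigma$, $a+\sigma$ and $a+3\sigma$, compute a real matrix
$Y_\nu$ with $\|Y_\nu-\Pi_\nu\Gamma\|\leq\xi\beta$.

(i) If $\mu_k\leq\nu$, multiplication by $\Psi^T$ shows that the least singular
value of $Y_\nu$ is at least $(1-\xi)/\beta-\xi\beta\geq1/2\beta$. If
$\mu_k\geq\nu+\sigma$, then $Y_\nu$ is within $2\xi\beta<1/4\beta$ of a matrix
of rank less than $k$. Take $\nu=a+\sigma$, and test by Cholesky factorization
whether $Y_\nu^TY_\nu>(4\beta)^{-2}$. If so, then $\mu_k<a+2\sigma$ and we set
$a'=a$. Otherwise $\mu_k>a+\sigma$ and we set $a'=a+\sigma$.

(ii) Let $S_-$ be the range of $Y_{a-\sigma}$. A unit vector $\psi$ with
$M\leq a-\sigma$ lies in the range of $\Psi$. Put
$z=(\Psi^T\Gamma)^{-1}\Psi^T\psi$, so that $\|z\|\leq\beta$. Then
$\Gamma z=\psi+\psi'$, with $\Psi^T\psi'=0$ and $\|\psi'\|\leq\beta^2$. The
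vector $\psi'$ lies in the spectral subspace $M\geq a$. Hence
$\|Y_{a-\sigma}z-\psi\|\leq3\xi\beta^2\leq\eta$.

(iii) Let $S_+$ be the range of $Y_{a+3\sigma}$. As shown in (i), the least
singular value of this matrix is at least $1/2\beta$. Its component in
$M\geq a+4\sigma$ has norm at most $2\xi\beta$. The ratio is at most
$4\xi\beta^2\leq\eta$.

We have used $3k$ filter applications. The test and the orthonormal bases of
$S_\pm$ take $O(k^2N)$ further operations.
\end{pf}

\section{Results in Several Dimensions}
\label{sec3}

We can now prove our main result. As in the PRG, the output is a small
variational Hamiltonian, so the computed energies are upper bounds.

\begin{theorem}
\label{eig}
Let $d\geq3$, let $H$ be any Hamiltonian of the form (\ref{H}), and let
$1\leq k\leq N$ and $0<\epsilon,\eta<1/2$. There is a randomized algorithm
that, with probability at least $1-\eta$, uses
\[
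\tO\left(k^2N\left(1+(k/N)^{1/d}\epsilon^{-1/2}\right)\right)
\]
operations and returns an orthonormal basis of a subspace $S$, with
$k\leq\dim S\leq2k$, together with the compression of $H$ to $S$. The ordered
eigenvalues $\tilde E_j$ of this compression have the following properties.

(i) $E_j\leq\tilde E_j\leq E_j+\epsilon$ for all $j\leq k$.

(ii) If $E_j\leq E_k-\epsilon$, then $\tilde E_j\leq E_j+\eta$. Every unit
vector in the span of the corresponding eigenstates lies within $\eta$ of $S$.

\noindent The cost depends on $W$ and $1/\eta$ only through powers of their
logarithms.
\end{theorem}

\begin{pf}
We apply Lemma~\ref{step} repeatedly, replacing $(a,\sigma)$ by
$(a',2\sigma/3)$ after each step. Its tolerance is
$\eta'=c_0\epsilon\eta/NW$, with $c_0$ a small constant. There will be
$O(\ln(NW/\epsilon))$ steps, so all of them succeed with probability at least
$1-\eta/2$. Restarting slow calls to the solver of Ref.~\cite{st} turns the
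expected times into bounds that fail with probability at most $\eta/2$, at the
price of one more logarithm.

{\em First stage.} Take $M=H$, and start from $a=-W$ and $\sigma=W$. At every
step $-W\leq a\leq E_k$, so $n(a)<k$ and Theorem~\ref{res} applies. Stop as
soon as $\sigma\leq\kappa$. Throughout this stage $\sigma>2\kappa/3$, so each
resolvent has cost $N$ and the work is $\tO(k^2N)$.

With the final values, put $E=a$ and $\delta=30\sigma$, and define the
renormalized Hamiltonian
\[
F=f_\delta(H-E),\qquad\|F\|\leq1 .
\]
It has cost $N$ by Theorem~\ref{res}. Since $0\leq E_k-E\leq\delta/10$,
Eq.~(\ref{order}) shows that its $k$-th eigenvalue is $\phi=f_\delta(E_k-E)$.

{\em Second stage.} Take $M=F$, and start again from $a=-1$ and $\sigma=1$.
Besides the condition $\phi\in[a,a+3\sigma]$, we maintain a matrix $U$ with at
most $k$ orthonormal columns such that
\begin{equation}
A=F-a+2UU^T\geq-7\sigma .
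\label{inv}
\end{equation}
Initially $U$ is empty.

We first show that (\ref{inv}) supplies the resolvents for the next step. Let
$s\geq30\sigma$. The matrix $A$ has cost $kN$ and satisfies
$-s/4\leq A\leq4$. By Lemma~\ref{calc}(b) and (c), $R=(A-is)^{-1}$ has cost
$kN/\sqrt\sigma$. For $G=(F-a-is)^{-1}$, the Woodbury identity gives
\[
G=R+RU\Sigma^{-1}U^TR,\qquad\Sigma=\tfrac12-U^TRU,\qquad
\Sigma^{-1}=2+4U^TGU .
\]
In particular $\|\Sigma^{-1}\|\leq2+4/s$, so it suffices to know $\Sigma$ with
error $e^{-O(\lambda)}$. We compute and invert it once for each of the
$O(\lambda)$ values of $s$, in $\tO(k^2N/\sqrt\sigma)$ operations. After this,
$G$ has cost $kN/\sqrt\sigma$. The whole step therefore takes
$\tO(k^2N/\sqrt\sigma)$ operations.

Next we restore (\ref{inv}). Let the new $U$ be a basis of $S_-$, and let
$\Theta$ be the spectral projector on $F\leq a-\sigma$. For a unit vector $v$,
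Lemma~\ref{step}(ii) gives $\|\Theta v\|\leq\|U^Tv\|+\eta'$. Hence
$UU^T\geq\Theta-2\eta'$. Also $F+2\Theta\geq a-\sigma$, because $F\geq-1$ and
$a\leq1$. With $\sigma'=2\sigma/3$ we obtain
\[
F-a'+2UU^T\geq-2\sigma-4\eta'\geq-7\sigma',
\]
provided that $\eta'\leq\sigma'$.

We stop after the first step performed with
$4\sigma\leq\min(\epsilon,\delta)/40\delta$. Since $\delta\leq30\kappa\leq30$,
all steps have $1/\sigma=O(1+\kappa/\epsilon)$, and $\eta'\leq\sigma'$ holds
for small $c_0$. This proves the bound on the work.

{\em Output.} Let $S=S_-+S_+$, with both subspaces taken from the last step. By
(\ref{order}) and the stopping rule,
\begin{align*}
E_j\leq E_k-\epsilon/4&\ \Longrightarrow\
f_\delta(E_j-E)\leq\phi-4\sigma\leq a-\sigma,\\
E_j\geq E_k+\epsilon/4&\ \Longrightarrow\
f_\delta(E_j-E)\geq\phi+4\sigma\geq a+4\sigma .
\end{align*}
The min-max principle always gives $\tilde E_j\geq E_j$.

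Suppose that $E_j\leq E_k-\epsilon/4$. Then every unit vector in the span of
the first $j$ eigenstates lies within $\eta'$ of $S_-$. The projection of this
span onto $S_-$ has dimension $j$, and each of its unit vectors lies within
$2\eta'$ of a unit vector of the span. Hence
$\tilde E_j\leq E_j+4W\eta'$. This proves (ii), and also (i) for these $j$.

Every unit vector of $S_+$ has energy at most $E_k+\epsilon/4+2W\eta'^2$. Since
$\dim S_+=k$, the remaining $j\leq k$ satisfy
$\tilde E_j\leq\tilde E_k\leq E_j+\epsilon/2+2W\eta'^2\leq E_j+\epsilon$.
\end{pf}

To compare exponents, take a cube of side $L$, a fixed $k$ and
$\epsilon\sim L^{-2}$. Theorem~\ref{eig} then gives $\tO(L^d)$. By part (ii),
levels lying at least $\epsilon$ below $E_k$ are obtained at this cost with an
error as small as any fixed power of $1/L$.

The exponent $d$ cannot be lowered. The free particle, with $V_x=2d$ and
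$t_{xy}=1$, has $E_1\geq0$. Setting $V_x=-1$ at a single unknown site gives
$E_1\leq-1$. Any algorithm that distinguishes the two cases with probability
$2/3$ must read a fixed fraction of the potential. Table~\ref{tab} collects the
exponents.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
METHOD & 2D & 3D\\
\colrule
PRG, fits for particular models \cite{prg} & $3.85$--$3.92$ & $5.6$--$6.6$\\
Nested dissection \cite{nd} & $3$ & $6$\\
The same, with fast matrix multiplication & $\omega$ & $2\omega\geq4$\\
Krylov or shift-and-invert \cite{musco,lazy,ajss} & $3$ & $4$\\
Nested punctures & $2$ & $3$\\
Lower bound & $2$ & $3$\\
\end{tabular}
\end{ruledtabular}
\caption{The exponent $\theta$ in $t=L^{\theta+o(1)}$. Except for the first
row, the entries are worst-case bounds over bounded potentials, for fixed
$k\geq2$ and $\epsilon\sim L^{-2}$.\label{tab}}
\end{table}

\subsection{One-Dimensional Models}

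For $d=1$ the sum in (\ref{work}) is dominated by the smallest scale, and
nesting brings no gain. None is needed, because $H$ is tridiagonal and Sturm
bisection already finds each energy in $\tO(N)$ operations.

\subsection{Two-Dimensional Models}

The case $d=2$ is marginal, since the loss of volume just balances the increase
in the number of visits. In (\ref{work}) we choose
$\rho=\lceil\exp\sqrt{\ln N\ln\lambda}\,\rceil$. Then
$J\leq\sqrt{\ln N/\ln\lambda}$, and
\[
\rho^4\sum_{m=0}^J(C\lambda)^m=\exp O\left(\sqrt{\ln N\ln\lambda}\right).
\]
The dimension enters the proof of Theorem~\ref{eig} only through
Theorem~\ref{res}. Both theorems therefore hold for $d=2$ with this extra
factor. It is $N^{o(1)}$ when $W$ and the inverse tolerances are polynomial in
$N$, which gives $\theta=2$.

\subsection{Three-Dimensional Models}

For a cube in 3D and fixed $k$, our bound is $\tO(L^3+L^2\epsilon^{-1/2})$. It
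improves the Krylov bound by a factor $L$ for every $\epsilon\leq L^{-2}$. Two
of the earlier methods keep an advantage in special regimes. Shift-and-invert
has the better bound when $E_k-E_1\ll L^{-2}$, and nested dissection when
$\epsilon\ll L^{4-4\omega}$.

Theorem~\ref{res} is also useful for large $k$. Suppose that $n(E)=k$, and that
$E$ lies at distance at least $\sigma$ from the spectrum. The filter
(\ref{filter}), with $M=H$ and $\nu=a=E$, then approximates the projector on
the $k$ occupied states to within $\xi$. This projector thus has cost
$N(1+\kappa/\sigma)$, and deep core levels affect only the logarithms.

One may ask whether the power of $1/\epsilon$ can be removed altogether. The
following reduction shows what this would require.

\begin{proposition}
Let $A$ be a real $m\times m$ matrix, $m\geq2$, with entries in $[-1,1]$ and
with zero row and column sums. For $0<g\leq m^{-2}$ there is an explicit
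Hamiltonian (\ref{H}) on $\{1,\dots,m\}^2\times\{0,1\}$, with $W=O(1)$, such
that $\left|E_2+g\|A\|/m\right|\leq2g^2m^2$.
\end{proposition}

\begin{pf}
Let $H_0$ be the direct sum of the graph Laplacians of the $2m$ lines
$(i,\cdot,0)$ and $(\cdot,j,1)$. Its kernel consists of the vectors that are
constant on each line, and its gap is $4\sin^2(\pi/2m)\geq4/m^2$. Put
$H=H_0-gT$, where $T$ joins $(i,j,0)$ to $(i,j,1)$ with weight $1+A_{ij}$. Thus
$\|T\|\leq2$.

The eigenvalues of the compression of $T$ to the kernel are $\pm1/m$ times the
singular values of $(1+A_{ij})$. The two largest singular values are $m$ and
$\|A\|$. By min-max, $E_2\leq-g\|A\|/m$. Conversely, for $u$ in the kernel and
$v$ orthogonal to it,
\begin{align*}
\langle u+v,H(u+v)\rangle
&\geq-g\langle u,Tu\rangle-4g\|u\|\|v\|+2\|v\|^2/m^2\\
&\geq-g\langle u,Tu\rangle-2g^2m^2\|u\|^2 .
\end{align*}
A second use of min-max gives the lower bound on $E_2$.
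\end{pf}

Any square matrix can be brought to this form by rescaling it and tensoring
with $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Hence a
version of Theorem~\ref{eig} with only logarithms of $1/\epsilon$, even for
$k=2$ and $d=3$, would compute the norm of a dense $m\times m$ matrix to high
precision in $\tO(m^2)$ operations. We know of no such algorithm.

\section{Conclusions and Prospects}
\label{sec4}

A single block with nested punctures reaches the optimal exponent $\theta=d$ at
the finite-size resolution, for every potential and in every dimension
$d\geq2$. The construction is the same in all dimensions, as Ref.~\cite{prg}
asked, and all its truncation errors are bounded. The excited state problem is
reduced to positive definite problems of nearly the same total size.

Our results are asymptotic operation counts in exact arithmetic. We have not
implemented the method or analysed rounding errors, and the constants and the
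powers of the logarithms are large. The sign of the hopping is used only in
Lemma~\ref{pos}. A counterpart of that lemma for complex hoppings is the main
ingredient needed to include magnetic fields.

A fixed number $p$ of distinguishable particles, with any interaction that is
diagonal in position, is described by (\ref{H}) in dimension $pd$. Our bounds
then hold with $N$ equal to the size of the configuration space. This size is
exponential in $p$, so the many-body extension raised in Ref.~\cite{prg} is not
settled here.

\begin{thebibliography}{99}

\bibitem{white} S.R. White and R.M. Noack, Phys. Rev. Lett. {\bf 68}, 3487
(1992); S.R. White, Phys. Rev. Lett. {\bf 69}, 2863 (1992).

\bibitem{prg} M.A. Mart\'{\i}n-Delgado, J. Rodr\'{\i}guez-Laguna and G. Sierra,
{\em Single-Block Renormalization Group: Quantum Mechanical Problems},
cond-mat/0009474.

\bibitem{musco} C. Musco and C. Musco, NIPS 2015, arXiv:1504.05477.

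\bibitem{lazy} Z. Allen-Zhu and Y. Li, NIPS 2016, arXiv:1607.03463,
Theorems 4.1 and 4.2.

\bibitem{st} D.A. Spielman and S.-H. Teng, SIAM J. Matrix Anal. Appl.
{\bf 35}, 835 (2014).

\bibitem{ds} S.I. Daitch and D.A. Spielman, STOC 2008.

\bibitem{ajss} A. Ahmadinejad, A. Jambulapati, A. Saberi and A. Sidford,
SODA 2019, arXiv:1810.02348.

\bibitem{garber} D. Garber, E. Hazan, C. Jin, S.M. Kakade, C. Musco,
P. Netrapalli and A. Sidford, ICML 2016.

\bibitem{mg} W. Hackbusch, SIAM J. Numer. Anal. {\bf 16}, 201 (1979);
A. Brandt, S. McCormick and J. Ruge, SIAM J. Sci. Stat. Comput. {\bf 4}, 244
(1983).

\bibitem{xzo} H. Xie, L. Zhang and H. Owhadi, SIAM J. Numer. Anal. {\bf 57},
2519 (2019).

\bibitem{ap} R. Altmann and D. Peterseim, arXiv:1903.09464.

\bibitem{nd} A. George, SIAM J. Numer. Anal. {\bf 10}, 345 (1973);
R.J. Lipton, D.J. Rose and R.E. Tarjan, SIAM J. Numer. Anal. {\bf 16}, 346
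(1979).

\bibitem{cfks} H.L. Cycon, R.G. Froese, W. Kirsch and B. Simon,
{\em Schr\"odinger Operators} (Springer, 1987), Chap.~3.

\bibitem{fef} C.L. Fefferman, Bull. Amer. Math. Soc. {\bf 9}, 129 (1983).

\bibitem{ct} J.M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973); J.M. Barbaroux, J.M. Combes and P.D. Hislop, Helv. Phys. Acta {\bf 70},
16 (1997).

\bibitem{evo} Y.A. Erlangga, C. Vuik and C.W. Oosterlee, Appl. Numer. Math.
{\bf 50}, 409 (2004).

\bibitem{gsv} I.G. Graham, E.A. Spence and E. Vainikko, arXiv:1507.02097.

\bibitem{llce} L. Lin, J. Lu, R. Car and W. E, arXiv:0812.4352.

\bibitem{feast} E. Polizzi, Phys. Rev. B {\bf 79}, 115112 (2009).

\bibitem{hmt} N. Halko, P.G. Martinsson and J.A. Tropp, SIAM Rev. {\bf 53}, 217
(2011).

\end{thebibliography}
\end{document}
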